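\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Isom}{\operatorname{Isom}}

\begin{document}

\title{A non-Haken 3-manifold with quasi-Fuchsian deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there is a closed non-Haken hyperbolic 3-manifold whose holonomy can be deformed to Zariski dense convex cocompact representations in $\SO(5,1)$. Hence the rigidity of non-Haken manifolds, conjectured by Kapovich in $\SO(4,1)$, fails in $\SO(d,1)$ for every $d\ge 5$.
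\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Let $M=\HH^3/\pi$ be a closed orientable hyperbolic 3-manifold. For $d\ge 4$, a totally geodesic embedding of $\HH^3$ in $\HH^d$ gives a representation
\[
\rho_0\colon\pi\to\SO(3,1)\subset\SO(d,1),
\]
which we call the standard representation. We say that $M$ is \emph{locally rigid} in $\SO(d,1)$ if every representation near $\rho_0$ is conjugate to $\rho_0$. The representations near $\rho_0$ are discrete, faithful and convex cocompact. Those which preserve no copy of $\HH^3$ are the \emph{quasi-Fuchsian deformations} of $M$.

The best known deformations come from embedded surfaces. If $M$ contains an embedded totally geodesic surface, then $\rho_0$ can be bent along it \cite{JM}. In the other direction, unbounded families of representations give actions on trees \cite{CS, Mo}, and such actions give incompressible surfaces. In \cite{K}, Kapovich conjectured that a closed hyperbolic 3-manifold fails to be locally rigid in $\SO(4,1)$ precisely when it contains an embedded incompressible surface which is not a virtual fiber. In particular, a non-Haken manifold should be locally rigid. This leads to the following question: can a non-Haken manifold have a quasi-Fuchsian deformation in any real hyperbolic space?

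There is a good deal of evidence for rigidity. Kapovich \cite{K}, Scannell \cite{S2}, and Francaviglia and Porti \cite{FP} proved local rigidity for infinite families of Dehn fillings on 2-bridge knots. On the other hand, Scannell \cite{S1} found nontrivial \emph{infinitesimal} deformations for the hyperbolic Fibonacci manifolds, which are the $n$-fold cyclic branched covers of the figure-eight knot with $n\ge4$. The smallest of these is non-Haken and contains no immersed totally geodesic surface. An infinitesimal deformation may be obstructed, however, so this does not answer the question. Non-Haken manifolds are known to deform in real projective and complex hyperbolic geometry, by work of Cooper, Long and Thistlethwaite \cite{CLT}.

In this paper, we answer the question. To our knowledge, the following is the first example of a non-Haken manifold with a quasi-Fuchsian deformation.

\begin{theorem}\label{Tmain}
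Let $M=\HH^3/\pi$ be the $4$-fold cyclic branched cover of the figure-eight knot. Then $M$ is non-Haken, and there is a continuous path of representations $\rho_t\colon\pi\to\SO(5,1)$, $0\le t<\epsilon$, starting at the standard representation, such that $\rho_t$ is discrete, faithful, convex cocompact and Zariski dense for every $t>0$. In particular, $M$ is not locally rigid in $\SO(d,1)$ for any $d\ge 5$.
\end{theorem}

Theorem~\ref{Tmain} disproves the analogue of Kapovich's conjecture in every dimension $d\ge 5$. It does not decide the conjecture as originally stated, for $d=4$; see Remark~\ref{Rfour}.

The deformations come from a symmetry, and they exist for a large class of manifolds. A knot $K\subset S^3$ is \emph{strongly negative amphichiral} if it is preserved by a smooth orientation-reversing involution of $S^3$ which has exactly two fixed points, both on $K$. The figure-eight knot is the simplest nontrivial example.

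\begin{theorem}\label{Tknot}
Let $K$ be a strongly negative amphichiral knot and let $n\ge 3$. Suppose that the $n$-fold cyclic branched cover of $K$ is a hyperbolic manifold $M=\HH^3/\pi$. Then there is a continuous path $\rho_t\colon\pi\to\SO(5,1)$, $0\le t<\epsilon$, starting at the standard representation, such that $\rho_t$ is discrete, faithful, convex cocompact and Zariski dense for every $t>0$.
\end{theorem}

So every hyperbolic Fibonacci manifold has such deformations.

The manifold $M$ in Theorem~\ref{Tknot} has an orientation-reversing isometry of order $2n$. We let it act on the two directions normal to $\HH^3$ in $\HH^5$ by a suitable rotation, and we look only for deformations which respect this symmetry. A fixed point formula shows that this problem has more unknowns than obstructions. Over the real numbers such a count does not produce solutions by itself, but the obstruction map turns out to be odd, and the Borsuk--Ulam theorem applies. The use of fixed points of symmetries to detect cohomology goes back to Harder \cite{H} and Rohlfs \cite{R}. A related dimension count for reflection groups in $\SO(4,1)$ is in \cite{K}.

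The paper is arranged as follows. In section~\ref{Scover}, we describe the symmetry and count dimensions. In section~\ref{SK}, we recall Kuranishi's construction and use it to obtain a path of representations. Theorems~\ref{Tknot} and~\ref{Tmain} are proved in section~\ref{SP}.

\section{Amphichiral knots and their cyclic branched covers}\label{Scover}

Let $K$, $n$ and $M$ be as in Theorem~\ref{Tknot}. Let $\sigma$ be the involution of $(S^3,K)$, and let $p$ and $q$ be its fixed points. Each of them has a single preimage in $M$, which we denote by the same letter. Orient $K$, and let $\tau$ be the covering transformation of $M$ given by a positive meridian. We write $R_\theta$ for the rotation of $\RR^2$ by the angle $\theta$.

\begin{lemma}\label{Lsym}
The involution $\sigma$ lifts to a diffeomorphism $g$ of $M$ with $g^2=\tau$ whose derivative is conjugate to $R_{\pi/n}\oplus(-1)$ at both $p$ and $q$. If $j$ is odd, the fixed set of $g^j$ is $\{p,q\}$. If $j$ is even, it is either a circle or all of $M$.
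\end{lemma}

\begin{proof}
Choose a $\sigma$-invariant tubular neighborhood of $K$ on which $\sigma$ acts by an orthogonal bundle map. We use it to define the smooth structure of $M$ along the branch curve. Near each of $p$ and $q$, there are cylindrical coordinates $(r,\phi,u)$ in which $K$ is the axis $r=0$, the angle $\phi$ increases along a positive meridian, and
\[
\sigma(r,\phi,u)=(r,\phi+\pi,-u).
\]
In particular, $\sigma$ acts trivially on $H_1(S^3-K)$. So $\sigma$ lifts to the infinite cyclic cover of $S^3-K$. Let $T$ be the positive generator of the covering group.

The preimage of each of the two coordinate neighborhoods, with $K$ removed, is connected. It has coordinates $(r,\phi,u)$ with $\phi\in\RR$, and $T$ adds $2\pi$ to $\phi$. On each of these two sets, a lift of $\sigma$ adds an odd multiple of $\pi$ to $\phi$. Let $\hat g$ be the lift which adds $\pi$ near $p$. Then $\hat g^2$ is a covering transformation which agrees with $T$ near $p$, so $\hat g^2=T$. This forces $\hat g$ to add exactly $\pi$ near $q$ as well.

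Now take the quotient by $T^n$ and fill in the branch curve. The angular coordinate around the branch curve in $M$ is $\phi/n$. Hence $\hat g$ induces a diffeomorphism $g$ with $g^2=\tau$ and with the stated derivatives. An odd power of $g$ covers $\sigma$, so it fixes only $p$ and $q$. An even power of $g$ is a power of $\tau$, so it is either the identity or has the branch curve as its fixed set.
\end{proof}

Let $C$ be the cyclic group of order $2n$ generated by $g$. By a theorem of Dinkelbach and Leeb \cite{DL}, a smooth action of a finite group on a closed hyperbolic 3-manifold is smoothly conjugate to an isometric action. So we may assume that $C$ acts by isometries. Let $\Gamma\subset\Isom(\HH^3)$ be the group of all lifts of elements of $C$. The fundamental group $\pi$ is normal in $\Gamma$, and $\Gamma/\pi=C$.

We use the hyperboloid model, so that $\Gamma$ acts linearly on $V=\RR^{3,1}$. Let $W=\RR^2$ with its Euclidean inner product, and define
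\[
\omega\colon\Gamma\to C\to\SO(W),\qquad \omega(g)=-R_{\pi/n}.
\]
The minus sign is essential. The $\Gamma$-modules $V$ and $W$ are irreducible over $\RR$ and are not isomorphic. We identify $V\oplus W$ with $\RR^{5,1}$ and set
\[
\rho_0\colon\Gamma\to\Isom(\HH^5),\qquad \rho_0(\gamma)=\gamma\oplus\omega(\gamma).
\]
Since $\omega$ is trivial on $\pi$, this extends the standard representation of $\pi$.

\vspace{10pt}
\noindent
\textbf{Counting dimensions}
\smallskip

Let $E$ be a finite-dimensional real $\Gamma$-module. Let $\Omega^i(E)$ be the space of smooth $E$-valued $i$-forms $a$ on $\HH^3$ such that $\gamma^*a=\gamma\cdot a$ for all $\gamma\in\Gamma$, and let $H^i(E)$ be the cohomology of the complex $(\Omega^*(E),d)$. The module $E$ defines a flat bundle $(\HH^3\times E)/\pi$ over $M$ on which $C$ acts. The forms in $\Omega^*(E)$ are the $C$-invariant forms on $M$ with values in this bundle. Hence
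\[
H^i(E)=H^i(M;E)^C.
\]

Let $\mathfrak{g}=\so(5,1)$, on which $\Gamma$ acts by $\Ad\circ\rho_0$. As a $\Gamma$-module,
\[
\mathfrak{g}=\so(V)\oplus\so(W)\oplus\mathfrak{m},
\]
where $\mathfrak{m}$ consists of the elements whose diagonal blocks are zero. An element of $\mathfrak{m}$ is determined by its block $V\to W$, so $\mathfrak{m}\cong\mathrm{Hom}(V,W)\cong V\otimes W$.

\begin{lemma}\label{Lcount}
We have $H^i(\mathfrak{g})=H^i(\mathfrak{m})$ for $i=1,2$, and
\[
\dim H^1(\mathfrak{m})=\dim H^2(\mathfrak{m})+2.
\]
\end{lemma}

\begin{proof}
By the Calabi--Weil rigidity theorem \cite{W}, $H^1(M;\so(V))=0$. The Killing form and Poincar\'e duality give $H^2(M;\so(V))=0$. The group $\Gamma$ acts trivially on $\so(W)\cong\RR$, so
\[
H^i(\so(W))=H^i(M;\RR)^C\subset H^i(M;\RR)^{\langle\tau\rangle}=H^i(S^3;\RR).
\]
This vanishes for $i=1,2$, which proves the first statement.

For $c\in C$, let
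\[
L(c)=\sum_i(-1)^i\tr\bigl(c\mid H^i(M;\mathfrak{m})\bigr).
\]
Choose a $C$-invariant triangulation of $M$ in which every simplex preserved by an element of $C$ is fixed pointwise by that element. We may compute $L(c)$ on simplicial cochains, where only the fixed simplices contribute. This gives
\[
L(c)=\sum_F\chi(F)\,\tr(c\mid\mathfrak{m}_F).
\]
Here $F$ runs over the components of the fixed set of $c$, and $\mathfrak{m}_F$ is the fiber of the flat bundle at any point of $F$. By Lemma~\ref{Lsym}, $L(g^j)=0$ if $j$ is even.

Suppose $j$ is odd. Let $x\in\HH^3$ be a lift of $p$ or $q$, and let $\gamma\in\Gamma$ be the lift of $g^j$ which fixes $x$. Since $V=\RR x\oplus T_x\HH^3$, Lemma~\ref{Lsym} shows that the trace of $\gamma$ on $V$ is
\[
1+2\cos(j\pi/n)-1=2\cos(j\pi/n).
\]
Its trace on $W$ is $-2\cos(j\pi/n)$. Adding the contributions of $p$ and $q$, we get
\[
L(g^j)=-8\cos^2(j\pi/n)=-4-4\cos(2j\pi/n).
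\]

As $n\ge 3$, we have $e^{4\pi i/n}\ne 1$. So the sum of $\cos(2j\pi/n)$ over the $n$ odd residues $j$ modulo $2n$ is zero. Therefore
\[
\sum_i(-1)^i\dim H^i(\mathfrak{m})=\frac1{2n}\sum_{c\in C}L(c)=\frac{-4n}{2n}=-2.
\]
Finally, as a $\pi$-module $\mathfrak{m}$ is $V\oplus V$, which is self-dual and has no nonzero invariant vector. Thus $H^0(M;\mathfrak{m})=0$, and $H^3(M;\mathfrak{m})=0$ by Poincar\'e duality. The lemma follows.
\end{proof}

\section{Kuranishi's construction and odd obstruction maps}\label{SK}

In this section, we turn Lemma~\ref{Lcount} into a path of representations of $\Gamma$. The method is due to Kuranishi, and we refer the reader to Goldman and Millson \cite{GM} for a general account. We go through the construction because we need to know that it respects an involution.

Each point $x\in\HH^3\subset\HH^5$ determines a Cartan involution of $\mathfrak{g}$, and hence a positive definite inner product on $\mathfrak{g}$. These inner products give a $C$-invariant metric on the flat $\mathfrak{g}$-bundle over $M$. We apply Hodge theory on the closed manifold $M$ and restrict to $C$-invariant forms. Let $\mathcal{H}^i\cong H^i(\mathfrak{g})$ be the space of harmonic forms in $\Omega^i(\mathfrak{g})$. Let $\Pi$ be the harmonic projection and $\mathcal{G}$ the Green operator, and set $P=d^*\mathcal{G}$. Then
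\begin{equation}\label{Ehodge}
1=\Pi+dP+Pd.
\end{equation}

Let $J$ be the isometry of $V\oplus W$ which is $1$ on $V$ and $-1$ on $W$. It commutes with $\rho_0(\Gamma)$ and fixes $\HH^3$ pointwise. So $\Ad J$ acts on $\Omega^*(\mathfrak{g})$, preserving $d$, the bracket and the metric. We denote this action by $J$ as well. It commutes with $\Pi$ and $P$. It is $1$ on forms with values in $\so(V)\oplus\so(W)$, and $-1$ on forms with values in $\mathfrak{m}$. By Lemma~\ref{Lcount}, the forms in $\mathcal{H}^1$ and $\mathcal{H}^2$ take values in $\mathfrak{m}$. Thus
\begin{equation}\label{Eodd}
J=-1\quad\text{on }\mathcal{H}^1\text{ and on }\mathcal{H}^2.
\end{equation}

Complete $\Omega^*(\mathfrak{g})$ in the Sobolev norm $\|\cdot\|$ of $L^2_k$, for some $k\ge 4$. The bracket is continuous in this norm, and $P$ is bounded from $L^2_k$ to $L^2_{k+1}$. The map $a\mapsto a+\frac12P[a,a]$ on 1-forms is real analytic, and its derivative at $0$ is the identity. By the inverse function theorem, for each small $h\in\mathcal{H}^1$ there is a unique small 1-form $a=a(h)$ with
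\begin{equation}\label{Ekur}
a+\tfrac12P[a,a]=h.
\end{equation}
The form $a(h)$ depends analytically on $h$, and $a(h)=h+O(|h|^2)$. It is smooth, since \eqref{Ekur} gains one derivative each time it is applied. The \emph{obstruction map} is the real analytic map
\[
\kappa(h)=\Pi[a(h),a(h)]
\]
from a neighborhood of $0$ in $\mathcal{H}^1$ to $\mathcal{H}^2$.

\begin{lemma}\label{Lflat}
If $h$ is sufficiently small and $\kappa(h)=0$, then $a=a(h)$ satisfies $da+\frac12[a,a]=0$.
\end{lemma}

\begin{proof}
Let $\Phi=da+\frac12[a,a]$. By \eqref{Ekur}, $da=-\frac12dP[a,a]$. Since $\Pi[a,a]=0$, equation~\eqref{Ehodge} gives
\[
\Phi=\tfrac12Pd[a,a]=P[da,a]=P[\Phi,a].
\]
The last equality uses the Jacobi identity $[[a,a],a]=0$. Hence $\|\Phi\|\le c\|a\|\|\Phi\|$ for a constant $c$ independent of $h$. If $h$ is small, then $c\|a\|<1$ and $\Phi=0$.
\end{proof}

\begin{lemma}\label{Lpath}
There is a continuous path $h(t)$ in $\kappa^{-1}(0)$, $0\le t<\epsilon$, with $h(0)=0$ and $h(t)\ne0$ for $t>0$.
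\end{lemma}

\begin{proof}
Apply $J$ to \eqref{Ekur}. By \eqref{Eodd} and the uniqueness of the solution, $a(-h)=Ja(h)$. Using \eqref{Eodd} again, we get
\[
\kappa(-h)=J\kappa(h)=-\kappa(h).
\]
Let $m=\dim\mathcal{H}^2$. By Lemma~\ref{Lcount}, a sphere centered at $0$ in $\mathcal{H}^1$ has dimension $m+1$. By the Borsuk--Ulam theorem, a continuous odd map from $S^{m+1}$ to $\RR^m$ has a zero. So $\kappa$ has a zero on every small sphere, and $0$ is not an isolated point of the real analytic set $\kappa^{-1}(0)$. The curve selection lemma \cite{L} says that a point in the closure of a semianalytic set is the endpoint of an arc whose other points lie in the set. We apply it to $\kappa^{-1}(0)-\{0\}$.
\end{proof}

Next we pass from flat connections to representations. Fix a point $x_0\in\HH^3$. For $h\in\mathcal{H}^1$, let
\[
u_h(\gamma)=\int_{x_0}^{\gamma x_0}h\in\mathfrak{m}.
\]
This is a 1-cocycle on $\Gamma$ which depends linearly on $h$.

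\begin{lemma}\label{Lhol}
For each small $h\in\kappa^{-1}(0)$, there is a representation $\rho_h\colon\Gamma\to\Isom(\HH^5)$, depending continuously on $h$, such that for each $\gamma\in\Gamma$,
\begin{equation}\label{Efirst}
\rho_h(\gamma)=\bigl(1+u_h(\gamma)+O(|h|^2)\bigr)\rho_0(\gamma).
\end{equation}
Moreover, for every nonzero $h\in\mathcal{H}^1$, the cocycle $u_h$ is not a coboundary.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lflat}, there is a unique smooth map $f\colon\HH^3\to\Isom(\HH^5)$ with $f^{-1}df=a(h)$ and $f(x_0)=1$. Since $a(h)$ is equivariant, the maps $x\mapsto f(\gamma x)$ and $x\mapsto\rho_0(\gamma)f(x)\rho_0(\gamma)^{-1}$ have the same logarithmic derivative. Hence
\[
f(\gamma x)=f(\gamma x_0)\,\rho_0(\gamma)f(x)\rho_0(\gamma)^{-1}.
\]
It follows that $\rho_h(\gamma)=f(\gamma x_0)\rho_0(\gamma)$ is a homomorphism. The form $a(h)$ depends continuously on $h$ and equals $h+O(|h|^2)$, uniformly on compact sets. Solving $df=f\,a(h)$ along the segment from $x_0$ to $\gamma x_0$ gives the continuity of $\rho_h$ and the estimate \eqref{Efirst}.

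Suppose there is a $Y\in\mathfrak{m}$ with $u_h(\gamma)=\gamma\cdot Y-Y$ for all $\gamma$. Then $x\mapsto Y+\int_{x_0}^xh$ is an equivariant function whose differential is $h$. Thus the harmonic form $h$ is exact, and $h=0$.
\end{proof}

\section{Proof of the main theorem}\label{SP}

We first show that the representations in Lemma~\ref{Lhol} use all five dimensions.

\begin{lemma}\label{Lirr}
If $h\in\kappa^{-1}(0)$ is nonzero and sufficiently small, then $\rho_h(\Gamma)$ acts irreducibly on $\RR^{5,1}$.
\end{lemma}

\begin{proof}
Suppose not. Then there are nonzero $h_i\in\kappa^{-1}(0)$ with $h_i\to0$ such that $\rho_{h_i}(\Gamma)$ preserves a nonzero proper subspace $U_i$. After passing to a subsequence, the $U_i$ have the same dimension and converge to a subspace invariant under $\rho_0(\Gamma)$. Since $V$ and $W$ are irreducible and not isomorphic, the limit is $V$ or $W$. After replacing each $U_i$ by its orthogonal complement if necessary, we may assume that the limit is $V$. So for large $i$, $U_i$ is the graph of a linear map $T_i\colon V\to W$, and $T_i\to0$.

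Let $\gamma$ run over a finite generating set of $\Gamma$. With respect to $V\oplus W$, write
\[
\rho_{h_i}(\gamma)=\begin{pmatrix}A_i&B_i\\ E_i&D_i\end{pmatrix}.
\]
We view $u_{h_i}(\gamma)$ as an element of $\mathrm{Hom}(V,W)$. By \eqref{Efirst},
\begin{align*}
A_i&=\gamma+O(|h_i|), & B_i&=O(|h_i|),\\
E_i&=u_{h_i}(\gamma)\gamma+O(|h_i|^2), & D_i&=\omega(\gamma)+O(|h_i|).
\end{align*}
The invariance of the graph of $T_i$ means that $E_i+D_iT_i=T_iA_i+T_iB_iT_i$. Since $T_i\to0$, this gives
\[
u_{h_i}(\gamma)=T_i-\omega(\gamma)T_i\gamma^{-1}+o(|h_i|).
\]
The map $\gamma\mapsto T_i-\omega(\gamma)T_i\gamma^{-1}$ is a coboundary. So in the finite-dimensional space of cocycles, the distance from $u_{h_i}/|h_i|$ to the subspace of coboundaries tends to zero. After passing to a further subsequence, $h_i/|h_i|$ converges to a unit vector $h\in\mathcal{H}^1$. Then $u_h$ is a coboundary, contradicting Lemma~\ref{Lhol}.
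\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tknot}]
Let $h(t)$ be the path in Lemma~\ref{Lpath}, and let $\rho_t$ be the restriction of $\rho_{h(t)}$ to $\pi$. This is a continuous path of representations into the identity component of $\SO(5,1)$, and it starts at the standard representation.

The standard representation is discrete, faithful and convex cocompact, since $\pi$ acts cocompactly on the convex set $\HH^3\subset\HH^5$. The discrete, faithful, convex cocompact representations of $\pi$ form an open set; see for example \cite{GW}. After decreasing $\epsilon$, we may assume that every $\rho_t$ has these properties, and that Lemma~\ref{Lirr} applies to $h(t)$ for all $t>0$.

Fix $t>0$, and let $\Lambda\subset\partial\HH^5$ be the limit set of $\rho_t(\pi)$, viewed as a set of null lines in $\RR^{5,1}$. Since $\pi$ is normal in $\Gamma$, the group $\rho_{h(t)}(\Gamma)$ preserves $\Lambda$ and hence its linear span. By Lemma~\ref{Lirr}, $\Lambda$ spans $\RR^{5,1}$. Every finite-index subgroup of $\rho_t(\pi)$ is a non-elementary discrete group with the same limit set $\Lambda$. So no such subgroup fixes a point of $\HH^5\cup\partial\HH^5$ or preserves a proper totally geodesic subspace.

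By a theorem of Chen and Greenberg \cite{CG}, a connected Lie subgroup of $\SO(5,1)$ with no such fixed point and no such invariant subspace is the whole identity component. We apply this to the identity component of the real Zariski closure of $\rho_t(\pi)$, which contains a finite-index subgroup of $\rho_t(\pi)$. Thus $\rho_t(\pi)$ is Zariski dense.
\end{proof}

\begin{remark}\label{Rfour}
To obtain deformations in $\SO(4,1)$ by the same argument, one would replace $W$ by a one-dimensional representation of $C$. For $n=4$, the Euler characteristic in the proof of Lemma~\ref{Lcount} would then be
\[
\pm\frac18\sum_{j=1,3,5,7}4\cos(j\pi/4)=0.
\]
So there are as many obstructions as unknowns, and the argument gives no conclusion in $\SO(4,1)$.
\end{remark}

Now let $K$ be the figure-eight knot and let $n=4$. The knot $K$ is strongly negative amphichiral, and $M$ is hyperbolic \cite{HKM, HLM}. So Theorem~\ref{Tknot} gives the path $\rho_t$. For $t>0$, the limit set of $\rho_t(\pi)$ spans a subspace of dimension $6$, while the limit set of $\rho_0(\pi)$ spans one of dimension $4$. Hence $\rho_t$ is not conjugate to $\rho_0$ in $\SO(d,1)$ for any $d\ge5$.

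It remains to see that $M$ is non-Haken. This is known, see \cite{S1}. We include a short proof based on the classification of Floyd and Hatcher, which we recall first.

Let $X$ be a once-punctured torus bundle whose monodromy $\psi\in\mathrm{SL}(2,\mathbb{Z})$ has trace greater than $2$. Give the boundary of the fiber slope $\infty$, and give the curve in $\partial X$ swept out by an eigendirection of $\psi$ slope $0$. An edge path in the Farey tessellation is \emph{minimal} if no two consecutive edges lie in a common triangle. By \cite[Theorem 1.1 and Table 1]{FH}, a connected, orientable, incompressible and $\partial$-incompressible surface in $X$ is a peripheral torus, a fiber, or a surface with boundary associated with a $\psi$-invariant minimal edge path. Such a path lies in the strip of triangles crossed by the axis of $\psi$. If it turns left at $l$ vertices and right at $r$ vertices in each period, then the surface has boundary slope $(l-r)/4$.

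\begin{lemma}\label{LHaken}
The $4$-fold cyclic branched cover $M$ of the figure-eight knot is non-Haken.
\end{lemma}

\begin{proof}
The exterior of $K$ is the once-punctured torus bundle with monodromy $\varphi=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and the meridian has slope $0$ in the coordinates above. So the exterior $X$ of the branch curve in $M$ is the bundle with monodromy $\varphi^4$, and $M$ is the Dehn filling of $X$ along slope $0$.

Suppose $M$ contains a closed, connected, orientable incompressible surface $S$ of positive genus. Isotope $S$ to meet the filling solid torus in as few meridian disks as possible. Since $M$ is irreducible, the connected surface $S\cap X$ is incompressible in $X$. It is also $\partial$-incompressible, because otherwise it would be a $\partial$-parallel annulus and $S$ would be a sphere. It is not a peripheral torus, which compresses in $M$, and it is not a fiber, which has the wrong slope. So there is a $\varphi^4$-invariant minimal edge path with $l=r$.

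The vertices of the strip of $\varphi$ can be labeled $v_j$, $j\in\mathbb{Z}$, so that its triangles are $v_jv_{j+1}v_{j+2}$ and $\varphi(v_j)=v_{j+2}$. The even vertices lie on one side of the strip and the odd vertices on the other. The two neighbors of $v_j$ with smaller index lie in a common triangle with $v_j$, and so do the two neighbors with larger index. Hence the index is monotone along a minimal path. Each step changes the index by $1$ or $2$, and no two steps of size $1$ are consecutive. The path turns one way at the even vertices and the other way at the odd vertices.

In one period of $\varphi^4$, the steps add up to $8$, so the number of steps of size $1$ is even. Each of them is followed by a step of size $2$, so this number is $0$ or $2$. If it is $0$, then all four vertices in a period have the same parity, and $|l-r|=4$. If it is $2$, then there are five steps in a period, and $l+r=5$. In both cases $l\ne r$, a contradiction.
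\end{proof}

This completes the proof of Theorem~\ref{Tmain}.

\end{document}
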